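\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newcommand{\cw}{\mathrm{cw}}
\newcommand{\mw}{\mathrm{mw}}
\newcommand{\Free}{\mathit{Free}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newcommand{\claim}[2]{\medskip\noindent{\it Claim #1. #2}}

\title{Power-bounded clique-width in graph classes\\ with finitely many forbidden induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph class is of power-bounded clique-width if, for some $k$, the $k$-th powers of its members have bounded clique-width. Bonomo, Grippo, Milani\v c and Safe characterized this property for classes defined by two connected forbidden induced subgraphs. We characterize it for classes defined by any finite set of forbidden induced subgraphs, connected or not, and we prove that it is decidable. For two arbitrary forbidden graphs we obtain an explicit list. We also determine which sets of exponents can give powers of unbounded clique-width, and thereby settle the three problems posed by the same authors.
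\end{abstract}

\section{Introduction}

This paper concerns the behavior of clique-width under graph powers. Two distinct vertices are adjacent in the {\it $k$-th power} $G^k$ of a graph $G$ if their distance in $G$ is at most $k$. Following Bonomo, Grippo, Milani\v c and Safe~\cite{BGMS}, a graph class $\cG$ is of {\it power-bounded clique-width} if $\cG^k=\{G^k\mid G\in\cG\}$ is of bounded clique-width for some $k\ge1$, and of {\it power-unbounded clique-width} otherwise.

Let $S_{i,j,k}$ be the tree formed by three paths with $i$, $j$ and $k$ edges that share an end, and let $T_{i,j,k}$ be its line graph. The main result of~\cite{BGMS} (Theorem~6.5 there) treats two {\it connected} graphs $A$ and $B$. It says that the $\{A,B\}$-free graphs are of power-bounded clique-width exactly when one of $A,B$ is a path, or one is some $S_{1,j,k}$ and the other is some $T_{1,j',k'}$. We know of no later extension of this theorem. Classifications covering all finite sets of forbidden induced subgraphs are known for treewidth (Lozin and Razgon~\cite{LR}), pathwidth (Hickingbotham~\cite{Hick}) and tree-independence number (Hajebi and Spirkl~\cite{HS}). For clique-width itself the available results are far from complete; see the survey~\cite{DJP}.

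We remove both restrictions of the theorem from~\cite{BGMS}. Our results are as follows.

First, we show that a class defined by finitely many forbidden induced subgraphs is of power-unbounded clique-width if and only if it contains one of two kinds of obstructions, which we call {\it strips} and {\it arrays}. Moreover, an algorithm decides from the list of forbidden graphs whether this happens (Theorem~\ref{thm:main}). This is our main result.

Second, when all the forbidden graphs are connected, arrays can be replaced by subdivided claws and their line graphs, and the criterion becomes a simple finite test (Theorem~\ref{thm:connected}).

Third, we list all pairs $A,B$ for which the $\{A,B\}$-free graphs are of power-bounded clique-width (Theorem~\ref{thm:two}). The answer is not symmetric: one graph may have any number of components $T_{1,j,k}$, but the other may have only one component $S_{1,j,k}$. For instance, the $\{K_{1,3},2K_3\}$-free graphs are of power-bounded clique-width, while the $\{2K_{1,3},K_3\}$-free graphs are not.

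Finally, for arbitrary classes $\cG$ we determine the possible sets of exponents $k$ for which $\cG^k$ is of unbounded clique-width (Theorem~\ref{thm:exponents}). This answers Problems~1 and~2 of~\cite{BGMS} in the negative and Problem~3 in the affirmative.

Section~\ref{sec:prelim} collects notation and tools, and Section~\ref{sec:exponents} deals with exponents. The two obstructions are introduced in Section~\ref{sec:obstructions}. In Section~\ref{sec:sufficient} we prove that their absence suffices for power-bounded clique-width. The classification theorems are in Section~\ref{sec:hereditary}, and Section~\ref{sec:discussion} contains concluding remarks.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Graphs and graph classes.}
Graphs are finite and simple. We write $d$ for distance, with $d(x,A)=\infty$ if no vertex of $A$ can be reached from $x$. A {\it geodesic} is a shortest path. Two vertex sets are {\it anticomplete} if they are disjoint and no edge joins them. Given a vertex or a set $Z$, the {\it level} of $x$ is $d(x,Z)$, and a path is {\it radial} if its levels are consecutive integers, in order.

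A {\it linear forest} is a disjoint union of paths. The class $\cS$ consists of the graphs whose components are paths or graphs $S_{i,j,k}$, and $\cT$ consists of their line graphs. We abbreviate $S_t=S_{t,t,t}$ and $T_t=T_{t,t,t}$. The class of graphs with no induced subgraph in $\cF$ is $\Free(\cF)$. Throughout, $\cF$ is a finite set of graphs, each with at most $h$ vertices, where $h\ge3$.

\bigskip
\noindent{\bf Clique-width.}
For $X\subseteq V(G)$, let $\nu_G(X)$ be the number of distinct sets $N(x)\setminus X$ with $x\in X$. A {\it decomposition} of $G$ is a rooted binary tree with leaf set $V(G)$. Its {\it parts} are the sets of leaves below its nodes. The {\it module-width} $\mw(G)$ is the minimum, over all decompositions, of the largest value of $\nu_G$ on a part.

\begin{proposition}[Rao~\cite{Rao}]\label{prop:rao}
Every graph $G$ satisfies $\mw(G)\le\cw(G)\le2\,\mw(G)$.
\end{proposition}

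A linear order of $V(G)$ gives a decomposition whose parts are the prefixes and the singletons. For any set $Y$ of at least two vertices, every decomposition has a part containing between one third and two thirds of $Y$. Neither width increases when we pass to an induced subgraph. We also use that if $\cG^k$ is of bounded clique-width, then so is $\cG^{ak}$ for every $a\ge1$ (\cite{ST}; see \cite[Proposition~3.1]{BGMS}).

A {\it passage} is a triple $(A,\delta,B)$ such that $d(x,y)\le\delta$ for all $x\in A$ and $y\in B$. For a given $k$, it {\it serves} the pair $(u,v)$ if $d(u,A)+\delta+d(v,B)\le k$. We regard a vertex $g$ as the passage $(\{g\},0,\{g\})$.

\begin{lemma}\label{lem:passage}
If there are $r$ passages such that every pair $u\in X$, $v\notin X$ with $d(u,v)\le k$ is served by one of them, then $\nu_{G^k}(X)\le(k+2)^r$.
\end{lemma}

\begin{proof}
A served pair is at distance at most $k$. So the neighborhood of $u$ outside $X$ in $G^k$ is determined by the $r$ numbers $\min\{d(u,A),k+1\}$.
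\end{proof}

\begin{lemma}\label{lem:count}
Let $a_1,\dots,a_n$ and $v_1,\dots,v_n$ be disjoint sequences of vertices of $G$ such that, whenever $i<j$, the vertex $a_i$ is adjacent to exactly one of $v_i,v_j$. If $\nu_G(X)\le\ell$, then $X$ contains exactly one of $a_i,v_i$ for at most $\ell+2^\ell$ indices $i$.
\end{lemma}

\begin{proof}
The vertices $v_i\in X$ with $a_i\notin X$ have pairwise distinct neighborhoods outside $X$, so there are at most $\ell$ of them. The vertices $v_i\notin X$ with $a_i\in X$ have pairwise distinct neighborhoods in $X$, so there are at most $2^\ell$ of them.
\end{proof}

\noindent{\bf Tails.}
For $t\ge1$, a {\it $t$-tail} in a graph is a path on $t+1$ vertices such that one end, the {\it tip}, has degree one and all the other vertices have degree two. An {\it $\omega$-sun} consists of $\omega$ disjoint induced paths, its {\it legs}, each ending with a $t$-tail, such that their first vertices form a clique and there are no other edges between them. The next lemma is a simple variant of known results on connecting many vertices by an induced subgraph; see, e.g.,~\cite{ACHS}.

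\begin{lemma}\label{lem:tails}
\begin{enumerate}[(a)]
\item A connected graph with three disjoint $t$-tails contains an induced $S_t$ or $T_t$.
\item For all $t,b$ and $\omega\ge3$ there is $q$ such that every connected $\{S_t,bT_t\}$-free graph with $q$ disjoint $t$-tails has an $\omega$-sun whose legs end with some of these tails.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be a minimal connected induced subgraph containing all the tips, and let $v$ have degree at least three in $C$. Such a vertex exists, and it lies in no tail. For each neighbor $u$ of $v$, minimality gives a component $C_u$ of $C-u$ that contains a tip but not $v$. Let $P_u$ be a shortest path from $u$ through $C_u$ to a tip. It contains the whole tail.

For another neighbor $u'$, the set $C_u\cup\{u\}$ lies in the component of $v$ in $C-u'$. Hence the paths $P_u$ are disjoint, and only their first vertices can be adjacent to each other or to $v$. Take three neighbors of $v$. If they span zero or two edges, their paths and $v$ contain an induced $S_t$. If they span one or three edges, we get $T_t$. In each case the copy lies within distance $t+1$ of $v$. This proves (a).

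In (b), no $v$ has three pairwise non-adjacent neighbors, and $\omega$ pairwise adjacent neighbors give a sun. So by Ramsey's theorem we may assume that the degrees in $C$ are bounded in terms of $\omega$. If $q$ is large, $C$ then has $b$ vertices of degree at least three at pairwise distance more than $2t+3$. They give an induced $bT_t$, a contradiction.
\end{proof}

\noindent{\bf Pumping.}
A {\it layering of width $r$} in $G$ is a sequence of disjoint vertex sets $F_1,\dots,F_\sigma$, called {\it floors}, each listed as an $r$-tuple with repetitions allowed. We require that for $\eta\ge2$ all neighbors of $F_\eta$ lie in $F_{\eta-1}\cup F_\eta\cup F_{\eta+1}$. The floors need not cover $G$. Suppose that $a<a'$ and that $F_a$ and $F_{a'}$ induce the same labeled graph. To {\it pump between $a$ and $a'$} is to replace the segment $F_a,\dots,F_{a'}$ by several copies of it, identifying the last floor of each copy with the first floor of the next. The following is a standard finite-state argument.

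\begin{lemma}\label{lem:pump}
There is a computable function $\theta(h,r)$ with the following property. Among any $\theta(h,r)$ floors of a layering of width $r$ in an $\cF$-free graph, there are two between which pumping always gives an $\cF$-free graph.
\end{lemma}

\begin{proof}
The {\it type} of a floor is the set of isomorphism classes of graphs induced by that floor, labeled by its tuple, together with at most $h$ vertices of later floors. Let $\theta(h,r)$ exceed the number of types, and take floors $a<a'$ of equal type. Replace the graph on floors $a',a'+1,\dots$ by a copy of the graph on floors $a,a+1,\dots$. This inserts one copy of the segment. It changes neither the induced subgraphs on at most $h$ vertices nor the types of the first $a'$ floors, so it can be repeated.
\end{proof}

\section{Graph classes with prescribed powers of unbounded clique-width}\label{sec:exponents}

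Let $U(\cG)$ be the set of all $k\ge1$ such that $\cG^k$ is of unbounded clique-width.

\begin{theorem}\label{thm:exponents}
A set of positive integers equals $U(\cG)$ for some class $\cG$ if and only if it contains all positive integers, or it is finite and closed under taking divisors. The class $\cG$ can be chosen hereditary.
\end{theorem}

In particular, a class of power-bounded clique-width has only finitely many powers of unbounded clique-width, as asked in \cite[Problem~3]{BGMS}. On the other hand, there is a class with $U(\cG)=\{1,3\}$. Thus $\cw(G^3)$ is not bounded by any function of $\cw(G^2)$, and Problems~1 and~2 of~\cite{BGMS} have negative answers.

The first of our two lemmas refines the labeling by distances used by Suchan and Todinca~\cite{ST}.

\begin{lemma}\label{lem:large}
If $\mw(G^k)\le\ell$ and $m\ge(\ell+1)k$, then $\mw(G^m)\le(m+2)^\ell$.
\end{lemma}

\begin{proof}
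Let $\nu_{G^k}(X)\le\ell$. Partition $X$ into at most $\ell$ sets $A_i$ whose members have the same neighborhood $B_i$ outside $X$ in $G^k$. By Lemma~\ref{lem:passage}, it suffices to show that the passages $(A_i,k,B_i)$ serve, for the exponent $m$, the ends of every geodesic $x_0\dots x_L$ with $x_0\in X$, $x_L\notin X$ and $L\le m$.

If $L<\ell k$, use an edge of the geodesic that leaves $X$; this costs $L-1+k\le m$. So let $L\ge\ell k$. If $x_j\in X$ and $x_{j+k}\notin X$ for some $j$, we are done. Otherwise $x_{jk}\in X$ and $x_{L-jk}\notin X$ for $0\le j\le L/k$. Put $r=L\bmod k$. In $G^k$, the vertex $x_{jk}$ is adjacent to $x_{jk+r}\notin X$, but not to $x_{j'k+r}$ for $j'>j$. So $x_0,x_k,\dots,x_{\ell k}$ have distinct neighborhoods outside $X$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:divisors}
For every $m\ge1$ there is a hereditary class $\cG_m$ such that $U(\cG_m)$ is the set of divisors of $m$.
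\end{lemma}

\begin{proof}
Given a bipartite graph $H$ with sides $L_0$ and $L_m$, replace every edge by a path with $m$ edges. For $0<a<m$, let $L_a$ be the set of vertices $a$ steps from $L_0$ on these paths. Turn each of $L_0,\dots,L_m$ into a clique. Let $\cG_m$ consist of all induced subgraphs of such graphs.

In the $m$-th power, $L_0\cup L_m$ induces $H$ with both sides complemented. Grids are of unbounded clique-width, and two subgraph complementations preserve this~\cite{KLM}. Hence $m\in U(\cG_m)$, and so all divisors of $m$ are in $U(\cG_m)$.

Let $k\nmid m$ and $G\in\cG_m$, and restrict the sets $L_a$ to $G$. Call $u,v$ {\it close} if $d(u,L_a)+1+d(v,L_a)\le k$ for some $a$. Close vertices are adjacent in $G^k$. Suppose that $u,v$ are adjacent in $G^k$ but not close. Then $d(u,v)=k$, and a geodesic between them has no edge inside a set $L_a$. As these sets are cliques, the geodesic passes through $k+1$ consecutive ones.

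Let $F$ be the graph formed by all such pairs. In $F$, a vertex of $L_a$ has at most one neighbor in $L_{a-k}$ if $a<m$, and at most one in $L_{a+k}$ if $a>0$. No component of $F$ meets both $L_0$ and $L_m$, since $k\nmid m$. So $F$ is a forest. Closeness depends only on the numbers $\min\{d(u,L_a),k\}$, whence $\nu_{G^k}(X)\le(k+1)^{m+1}\nu_F(X)$ for every $X$. Forests have clique-width at most $3$, so $k\notin U(\cG_m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponents}]
The set $U(\cG)$ is closed under taking divisors, and by Lemma~\ref{lem:large} it is finite if it misses an integer. Conversely, a nonempty finite set $U$ closed under divisors is realized by $\bigcup_{m\in U}\cG_m$. The two remaining sets are realized by the forests and by the class of all graphs.
\end{proof}

\section{Two families of classes of power-unbounded clique-width}\label{sec:obstructions}

\subsection{Strips}

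We use words over the four letters $(\kappa,\lambda)\in\{0,1\}^2$. The letter $(0,0)$ is {\it blank}. A word is {\it non-blank} if it has a non-blank letter.

\begin{definition}
For a word $w=(\kappa_1,\lambda_1)\dots(\kappa_m,\lambda_m)$, the {\em strip} $W(w,n)$ has vertices $x_{i,a}$, in row $1\le i\le n$ and column $1\le a\le m$. Its edges are all $x_{i,a}x_{i,a+1}$ and, for all $i<j$, the edges $x_{i,a}x_{j,a}$ with $\kappa_a=1$ and $x_{i,a}x_{j,a+1}$ with $\lambda_a=1$.
\end{definition}

Strips are special cases of the grids of Brignall and Cocks~\cite{BC}, who determined when their clique-width is unbounded. We need the corresponding fact for powers.

\begin{proposition}\label{prop:strips}
For every non-blank word $u$, the graphs $W(u^n,n)$, $n\ge1$, form a class of power-unbounded clique-width.
\end{proposition}

\begin{proof}
Fix $k$ and $\ell$, let $a$ be a non-blank position of $u$, and put $\mu=3|u|\ell+1$. For a large $n>6\mu\ell$, let $H$ be the subgraph of $W(u^n,n)^k$ induced by the columns $a,a+k,\dots,a+\mu k$. Edges of $H$ join equal or consecutive chosen columns. Moreover, $x_{i,b}$ is adjacent to $x_{i,b+k}$, and $x_{j,b}$ is not adjacent to $x_{i,b+k}$ for $j>i$.

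Suppose that $\mw(H)\le\ell$. Take $X$ with $\nu_H(X)\le\ell$ containing between one third and two thirds of $V(H)$. For each $b$, at most $\ell$ rows have $x_{i,b}\in X$ and $x_{i,b+k}\notin X$, since these vertices $x_{i,b}$ have distinct neighborhoods outside $X$. The same holds with the two columns exchanged. So $X$ splits at most $2\mu\ell<n/3$ rows. Hence some row lies inside $X$ and some row lies outside.

For $0\le j\le\ell$, the column $b=a+3j|u|k$ has a non-blank letter. So these two rows are joined by an edge of $H$ within columns $b$ and $b+k$. These $\ell+1$ edges form an induced matching, contrary to $\nu_H(X)\le\ell$.
\end{proof}

\begin{lemma}\label{lem:periodic}
If $W(w,h)$ is $\cF$-free and $w$ has at least $\theta(h,h)$ non-blank letters, then there is a non-blank word $u$ such that every $W(u^n,n)$ is $\cF$-free.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:pump} to the columns with non-blank letters. We get a non-blank $u$ such that every $W(u^n,h)$ is $\cF$-free. For $n\ge h$, any $h$ vertices of $W(u^n,n)$ lie in $h$ rows, and these rows induce $W(u^n,h)$.
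\end{proof}

\subsection{Arrays}

An {\it arm} in a graph is a pair of paths $p_1\dots p_\sigma$ and $p'_1\dots p'_\sigma$, its {\it lanes}, such that the sets $\{p_\eta,p'_\eta\}$ are the floors of a layering. Thus only the first floor has neighbors outside the arm. The lanes may share vertices or coincide. The arm has {\it strength $s$} if its floors can be divided into $s$ intervals, called {\it sections}, each inducing a connected graph.

Let $v_1,\dots,v_n$ be vertices outside the arm. The arm {\it marks} $v_i$ {\it with offset} $\gamma$ if one of its lanes, say $p_1\dots p_\sigma$, has this property: for all $\eta$ and all $j>i$, exactly one of $v_i,v_j$ is within distance $\gamma+\eta$ of $p_\eta$.

\begin{definition}
An {\em $(n,s,c)$-array} is a graph with pairwise anticomplete arms $A_i^1,A_i^2,A_i^3$ $(1\le i\le n)$, each of strength $s$ and with at most $c$ floors, and with two sequences $v_1,\dots,v_n$ and $v'_1,\dots,v'_n$ of vertices outside the arms, such that for every $i$:
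\begin{itemize}
\item $A_i^1$ and $A_i^2$ mark $v_i$, and
\item $A_i^2$ and $A_i^3$ mark $v'_i$,
\end{itemize}
with integer offsets between $0$ and $c$. We allow $v_i=v_i'$, and the graph may have further vertices.
\end{definition}

For example, $nS_s$ and $nT_{s+1}$ are $(n,s,s)$-arrays. Here $v_i=v_i'$ is a vertex of degree three in the $i$-th component, and the arms are the pendant paths.

Finitely many forbidden subgraphs cannot detect that long pendant paths have been joined in pairs. This familiar idea (see, e.g.,~\cite{LR}) drives the next proof.

\begin{proposition}\label{prop:arrays}
Let $s=\theta(h,2)$. If there is $c$ such that $\cF$-free $(n,s,c)$-arrays exist for all $n$, then $\Free(\cF)$ is of power-unbounded clique-width.
\end{proposition}

\begin{proof}
It suffices to show that $\Free(\cF)^k$ is of unbounded clique-width for every $k\ge2c+4$. Fix $\ell$. Choose a cubic graph $H$ on $\{1,\dots,n\}$ such that, whenever its edges are split into two sets of at least one third each, more than $2\ell+4(\ell+2^\ell)$ vertices meet both sets. A large cubic expander will do. Take an $\cF$-free $(n,s,c)$-array.

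We first lengthen the arms, one at a time. Apply Lemma~\ref{lem:pump} to the first floors of the $s$ sections, obtaining $a<a'$. Pump many times, and delete all floors after the first $3k+(h+2)^2+1$, so that only repeated floors follow floor $a'$. The graph stays $\cF$-free.

We check that the marks survive on floors $\eta\ge a'$. A {\it crossing} is a vertex common to both lanes or an edge between them. The repeated segment contains a section, and hence a crossing. The distance between $p_1$ and $p'_1$ inside the arm is determined by the lowest crossing. So distances among vertices outside the arm or on its first floor do not change.

Now let $\eta\ge a'$. Inside the arm, $p_\eta$ is at distance $\eta-1$ from $p_1$. Its distance from $p'_1$ is $\eta-1$ if the first $\eta$ floors contain a common vertex or an edge $p_{j+1}p'_j$. Failing that, it is $\eta$ if they contain an edge $p_jp'_j$, and otherwise it is $\eta+1$. The kinds of crossing on the first $\eta$ floors are those on the first $a'$ floors. Hence, for $v$ outside the arm, the new value of $d(p_\eta,v)$ is the old value of $d(p_{a'},v)$ plus $\eta-a'$. The same holds for the other lane.

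Next, in every arm delete each $p'_\eta\ne p_\eta$ with $\eta>3k$. Match the three arms with index $i$ to the three edges of $H$ at $i$. For each edge of $H$, join the last vertices of its two arms. Call the result $G$.

The graph $G$ is $\cF$-free. Indeed, let $Y$ be a set of at most $h$ vertices. A component of $G[Y]$ using a new edge is a path. Among the last $(h+2)^2$ vertices of an arm there are $h+2$ consecutive ones outside $Y$, and we can move the component there. Doing this for each such component shows that $G[Y]$ already occurred before the new edges were added.

The {\it corridor} of an edge of $H$ consists of the floors $\eta>k/2+1$ of its two arms. Corridors are connected, and they are at pairwise distance more than $k$. For a mark with offset $\gamma$, call the vertex on floor $k-\gamma$ of the marking lane its {\it source}. The source lies in a corridor, and $k-\gamma\ge a'$. So for each of the four kinds of marks, the sources and the marked vertices satisfy the hypothesis of Lemma~\ref{lem:count} in $G^k$.

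Suppose that $\mw(G^k)\le\ell$. Pick one vertex in each corridor, and take $X$ with $\nu_{G^k}(X)\le\ell$ containing between one third and two thirds of them. At most $\ell$ corridors are split by $X$, because edges from different corridors form an induced matching in $G^k$. At most $4(\ell+2^\ell)$ marks have their source and their marked vertex on different sides. So for all but $2\ell+4(\ell+2^\ell)$ indices $i$, the three corridors at $i$ lie on the same side. This contradicts the choice of $H$.
\end{proof}

\section{A sufficient condition for power-bounded clique-width}\label{sec:sufficient}

In this section $t=h$, $\rho=2t+5$ and $m_0=(t+2)\theta(h,h)$, and a tail is a $t$-tail. We consider the following finitely checkable condition.
\begin{itemize}
\item[$(*)$] The set $\cF$ meets both $\cS$ and $\cT$. No word $w$ with $m_0+1$ letters, at least $\theta(h,h)$ of them non-blank, gives an $\cF$-free strip $W(w,h)$.
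\end{itemize}

\begin{theorem}\label{thm:sufficient}
For every $s$ there is $c$, computable from $h$ and $s$, with the following property. If $\cF$ satisfies $(*)$ and, for some $n$, no $(n,s,c)$-array is $\cF$-free, then $\Free(\cF)^k$ is of bounded clique-width for all $k\ge3c$.
\end{theorem}

We begin with two lemmas on $\{S_t,T_t\}$-free graphs.

\begin{lemma}\label{lem:levels}
In a connected $\{S_t,T_t\}$-free graph, measure levels from a vertex. No three pairwise anticomplete radial paths pass through the same $t+2$ levels. Consequently, every level is covered by two balls of radius $\rho$.
\end{lemma}

\begin{proof}
Three such paths, restricted to these levels, form together with all lower levels a connected graph with three tails. This contradicts Lemma~\ref{lem:tails}(a). Three vertices of one level at pairwise distance more than $\rho$ would be the tops of three such paths.
\end{proof}

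\begin{lemma}\label{lem:gates}
There are $m$ and $N$, computable from $h$, with the following property. Let $\cF$ satisfy $(*)$, and let $y$ be a vertex of an $\cF$-free $\{S_t,T_t\}$-free graph. Then there is a set $\Gamma(y)$ of at most $N$ vertices, all within distance $m+3\rho$ of $y$, such that every geodesic $x_0\dots x_m$ with $d(y,x_0)\le3\rho$ satisfies $d(x_0,g)+d(g,x_m)=m$ for some $g\in\Gamma(y)$.
\end{lemma}

\begin{proof}
Measure levels from $y$, and fix a level $\lambda$. Consider the radial paths $P=P_0\dots P_{2m_0}$ that ascend from level $\lambda$. Call two such paths $P,Q$ {\it equivalent enough} if
\[
d(P_0,Q_{m_0})=d(Q_0,P_{m_0})=d(P_{m_0},Q_{2m_0})=d(Q_{m_0},P_{2m_0})=m_0 .
\]
We claim that a family in which no two paths are equivalent enough has size bounded by a computable function of $h$.

Order the family. Color each pair by one of the four distances that exceeds $m_0$, together with the pattern of edges between the two paths. If the family is large, Ramsey's theorem gives $h$ paths with all pairs of the same color. Restrict them to the half, first or second, named by that color. After possibly reversing their order, we have paths $P^1,\dots,P^h$ of length $m_0$ such that, for $i<j$, the first vertex of $P^j$ is at distance more than $m_0$ from the last vertex of $P^i$.

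These paths are therefore disjoint, and for $i<j$ no vertex of $P^j$ is adjacent to the vertex of $P^i$ one level higher. So they induce a strip $W(w,h)$ with $|w|=m_0+1$. By $(*)$, the word $w$ has $t+2$ consecutive blank letters. This contradicts Lemma~\ref{lem:levels} and proves the claim.

Take a maximal family with no two paths equivalent enough. Every $P$ is equivalent enough to some member $Q$, and then $Q_{m_0}$ lies on a geodesic from $P_0$ to $P_{2m_0}$. Put $m=2m_0(6\rho+1)+6\rho$. Let $\Gamma(y)$ consist of the midpoints of the members of these families, over all $\lambda\le m+3\rho-2m_0$.

For a geodesic as in the statement, $x_0$ has level at most $3\rho$ and $x_m$ has level at least $m-3\rho$. So all but at most $6\rho$ of its steps ascend. Hence it has an ascending radial subpath of length $2m_0$, which can be rerouted through $\Gamma(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sufficient}]
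Let $G$ be an $\cF$-free graph, which we may assume to be connected. In this proof, {\it bounded} means bounded in terms of $h$, $s$ and $n$. We will order $V(G)$ so that Lemma~\ref{lem:passage} applies to every prefix with a bounded number of passages.

\medskip\noindent{\bf Hubs, threads and ends.}
By $(*)$, the graph $G$ is $\{tS_t,tT_t\}$-free. Let $Z_0$ consist of one arbitrary vertex and the vertices of a maximal family of pairwise anticomplete induced copies of $S_t$ or $T_t$. Then $|Z_0|\le2t(3t+1)$, and $G'=G-N[Z_0]$ is $\{S_t,T_t\}$-free. Put $\sigma=s(t+2)$ and, for an integer $r$,
\[
R_1=r+m+10\rho,\qquad R_2=20\sigma R_1,\qquad R_3=4R_2 .
\]
Start with $Z=Z_0$ and $r=1$. While two vertices of $Z$ are within distance $4R_3$, delete one of them and replace $r$ by $r+4R_3$. At the end, $N[Z_0]$ is within distance $r$ of $Z$, and the vertices of $Z$, called {\it hubs}, are at pairwise distance more than $4R_3$. There are fewer than $|Z_0|$ steps. So we can compute from $h$ and $s$ a number $c$ that is always at least $2R_3$.

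Levels are now measured from $Z$. Vertices of level greater than $r$ lie in $G'$. Each vertex of level at most $R_3$ has a unique nearest hub, and adjacent such vertices have the same hub. For $y$ of level at least $R_1$, let $\Gamma(y)$ be given by Lemma~\ref{lem:gates} in $G'$. Since $R_1-3\rho-m>r$, we have:
\begin{itemize}
\item[(G)] If a geodesic of $G$ has length at least $m$ and starts within distance $3\rho$ of $y$, then some geodesic with the same endpoints meets $\Gamma(y)$.
\end{itemize}

Consider the subgraph induced by the levels at least $R_1$. A component of it that reaches level $R_3$ is a {\it thread}. The {\it base} of a thread is its set of vertices of level $R_1$; only these have neighbors outside the thread. Let $K$ be the set of vertices in no thread. They have level less than $R_3$. Let $K_z$ be the set of vertices of $K$ with hub $z$.

\claim{1}{{\rm(a)} The base of a thread $D$ can be partitioned into one or two sets, called {\em ends}, each of diameter at most $3\rho$ in $G$, so that no path in $D$ with all levels at most $3R_2$ joins different ends.

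{\rm(b)} If two radial paths ascend from level $R_1$ to the same level $\lambda\ge2R_1$, and their first vertices are within distance $14\rho$, then their last $t+2$ vertices do not form anticomplete sets.}

\begin{proof}[Proof of claim]
Each contradiction below comes from Lemma~\ref{lem:tails}(a), applied to an induced subgraph of $G'$.

(a) From base vertices at pairwise distance more than $\rho$, descend radially by $t+2$ steps. These paths are pairwise anticomplete, and each ends with a tail when they are added to a subgraph of $D$. So the base has no three vertices at pairwise distance more than $\rho$. If its diameter is at most $3\rho$, it is a single end. Otherwise take two base vertices at distance more than $3\rho$, and let the ends be the sets of base vertices within distance $\rho$ of each. These two sets are at distance more than $\rho$.

Suppose that a path $C$ in $D$ with levels at most $3R_2$ joins them. Add the descending paths at its two endpoints, and a shortest path in $D$ from $C$ to level $R_3$. This gives a connected graph with three tails.

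(b) Otherwise, join the first vertices by a path of length at most $14\rho$. Its levels differ from $R_1$ by at most $7\rho$. From one of the first vertices, descend radially by $8\rho$ steps. Again we have a connected graph with three tails.
\end{proof}

For an end $e$ of $D$, let $\hat e$ be the set of vertices joined to $e$ by a path in $D$ with all levels at most $3R_2$. The sets $\hat e$ are pairwise anticomplete, and they cover the thread vertices of level at most $3R_2$. All vertices of $\hat e$ have the same hub, the {\it hub of $e$}. Let $U_e$ be the nonempty set of vertices of $\hat e$ at level $R_2$.

Applying Claim~1(b) to radial paths descending from the sets $U_e$ shows that no vertex is within distance $4\rho$ of two ends. For each end $e$, fix $y_e\in e$ and put $\Gamma(e)=\Gamma(y_e)$. The vertices of $\Gamma(e)$ are within distance $2R_1$ of the hub of $e$.

\claim{2}{Let $e$ be an end of $D$ with hub $z$, let $u\in U_e$, and let $v\in K_z$. Every geodesic from $u$ to $v$ stays in $\hat e$ until it first leaves $D$, and it leaves from a vertex of $e$. Moreover, $d(u,v)=\min_{g\in\Gamma(e)}\bigl(d(u,g)+d(g,v)\bigr)$.}

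\begin{proof}[Proof of claim]
Let $y$ be the last vertex before the geodesic first leaves $D$. As $d(u,v)\le R_2+R_3$ and the hubs are far apart, $y$ has hub $z$. Hence $d(u,y)\le R_1+R_2$, and the levels between $u$ and $y$ are at most $3R_2$. This gives the first assertion. The second follows by applying (G) to the subpath from $y$ to $u$.
\end{proof}

\noindent{\bf Patterns.}
Fix a hub $z$, and consider only ends with hub $z$. The {\it profile} of $v\in K_z$ at $e$ is the vector $(d(g,v))_{g\in\Gamma(e)}$. There are at most $\Lambda=(2R_3+1)^N$ profiles at $e$. Say that $e$ {\it separates} $v,v'\in K_z$ if $d(u,v)\ne d(u,v')$ for some $u\in U_e$. By Claim~2, not being separated by $e$ is an equivalence relation with at most $\Lambda$ classes.

An {\it $n'$-pattern} consists of $3n'$ distinct ends $e_i^1,e_i^2,e_i^3$ and vertices $v_i,v_i'\in K_z$ $(1\le i\le n')$ with the following property. Whenever $i<j$, both $e_i^1$ and $e_i^2$ separate $v_i$ from $v_j$, and both $e_i^2$ and $e_i^3$ separate $v_i'$ from $v_j'$.

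\claim{3}{For some bounded $n'$, there is no $n'$-pattern.}

\begin{proof}[Proof of claim]
We turn a large pattern into an $(n,s,c)$-array that is an induced subgraph of $G$. By repeated use of the pigeonhole principle, pass to an $n$-pattern in which, for each $i$, the vertices $v_j$ with $j>i$ have equal profiles at $e_i^1$ and at $e_i^2$, and the vertices $v'_j$ with $j>i$ have equal profiles at $e_i^2$ and at $e_i^3$.

Consider $e=e_i^1$ and the sequence $(v_j)$; the other three combinations are treated in the same way. Choose $u\in U_e$ such that $d(u,v_i)$ differs from the common value of $d(u,v_j)$ for $j>i$. Let $\mathcal N$ be whichever of $\{v_i\}$ and $\{v_j\mid j>i\}$ is nearer to $u$. For $i=n$, take any $u$ and $\mathcal N=\{v_n\}$.

By Claim~2 and the equality of profiles, a single $g\in\Gamma(e)$ lies on a geodesic from $u$ to each member of $\mathcal N$. Fix a geodesic from $g$ to $u$, called a {\it track}. Fix also a geodesic from $g$ to each member of $\mathcal N$, called a {\it connector}. Each end of the pattern receives one or two tracks.

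A connector contains no thread vertex of level greater than $3R_1$. Indeed, at or after any thread vertex it meets a base vertex $y$. The connector has length at most $2R_3$, so $y$ has hub $z$. Hence $d(g,y)\le3R_1$, and the levels between $g$ and $y$ are at most $3R_1$. The same estimate, together with Claim~2, shows that all vertices of the track above level $3R_1$ lie in $\hat e$.

A track has at most $R_2+2R_1+1$ vertices and meets every level from $2R_1$ to $R_2$. So it meets at most $4R_1$ levels more than once. By the choice of $R_2$, for each end there are $\sigma$ consecutive levels in $(3R_1+1,R_2]$, each of which is met exactly once by each of its tracks. The tracks cross this window of levels radially. Delete their parts above the window.

Let $Q$ be the subgraph induced by the shortened tracks, the connectors, and all $v_i$ and $v_i'$. By the preceding two paragraphs, the parts of the tracks inside the windows form pairwise anticomplete arms of $Q$, with $\sigma\le c$ floors each.

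Any $t+2$ consecutive floors induce a connected graph. Otherwise, extend the two lanes radially down from these floors to level $R_1$. They arrive in the same end, which contradicts Claim~1(b). So the arms have strength $s$.

Finally, let $p_\eta$ be a vertex of the lane built above. For $v\in\mathcal N$ we have $d_Q(p_\eta,v)=d_G(p_\eta,v)=\gamma+\eta$, where $0\le\gamma\le c$ depends on neither $\eta$ nor $v$. For $v\in\{v_i,\dots,v_n\}\setminus\mathcal N$, we have
\[
d_Q(p_\eta,v)\ge d_G(u,v)-d_G(u,p_\eta)>\gamma+\eta .
\]
So the arm marks $v_i$, and $Q$ is an $\cF$-free $(n,s,c)$-array, a contradiction.
\end{proof}

The first step of the next proof resembles the usual extraction of a triangular submatrix from a matrix with many distinct columns (compare~\cite{DOOV}).

\claim{4}{There are a set $J_z\subseteq K_z$ and a set $E_z$ of ends, both of bounded size, a map $v\mapsto v^\circ$ from $K_z$ to $J_z$, and a partition of the ends outside $E_z$ into groups of size at most two, with the following property. If $B(v)$ is the set of ends separating $v$ from $v^\circ$, then $B(v)\setminus E_z$ lies in one group, for every $v\in K_z$.}

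\begin{proof}[Proof of claim]
Put $\Delta=3n'+5$. Let $J_z$ be a maximal subset of $K_z$ in which any two vertices are separated by at least $\Delta$ ends. Suppose that $|J_z|\ge2\Lambda^{5n'}$. Starting from $C_1=J_z$, we build an $n'$-pattern with $v_i=v_i'$.

At step $i$, take two vertices $x,x'\in C_i$ and five ends, not yet in the pattern, that separate them. Choose $C_{i+1}\subseteq C_i$ of size at least $|C_i|/\Lambda^5$ such that none of the five ends separates two of its members. Each of the five separates all of $C_{i+1}$ from $x$ or from $x'$. Three of them do so for the same vertex. Take this vertex as $v_i$ and these three ends as $e_i^1,e_i^2,e_i^3$. The resulting pattern contradicts Claim~3, so $|J_z|$ is bounded.

By maximality, we can choose $v^\circ\in J_z$ with $|B(v)|<\Delta$. Form a graph on the ends by joining two of them if they lie in a common set $B(v)$. Take a maximal family of disjoint, not necessarily induced, paths $e_i^1e_i^2e_i^3$ in this graph. Choose $v_i,v_i'$ with $e_i^1,e_i^2\in B(v_i)$ and $e_i^2,e_i^3\in B(v_i')$.

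Each set $B(v_i)\cup B(v_i')$ meets fewer than $2\Delta$ of the paths. If the family is large, we can therefore keep $n'$ paths for which the pair $(v_i^\circ,v_i'^\circ)$ is constant, and $B(v_i)\cup B(v_i')$ meets no other kept path. Then $e_i^1$ separates $v_i$ from $v_i^\circ$, but does not separate $v_j$ from $v_j^\circ=v_i^\circ$ for $j\ne i$. So it separates $v_i$ from $v_j$. The other three conditions follow in the same way, and we have an $n'$-pattern.

Hence the family has bounded size. Let $E_z$ be the union of its paths. The components of the remaining graph have at most two vertices, and we take them as the groups.
\end{proof}

\noindent{\bf The ordering.}
Add to each $E_z$ the boundedly many ends within distance $4\rho$ of $J_z$. Then:
\begin{itemize}
\item[(E)] If $v\in K_z$ has a neighbor in an end $e\notin E_z$, then $e\in B(v)$.
\end{itemize}
Indeed, for $u\in U_e$ we have $d(u,v)\le d(u,e)+3\rho+1$, while Claim~2 gives $d(u,v^\circ)>d(u,e)+4\rho$.

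Call a thread {\it special} if it has an end in some $E_z$. Join two other threads if they have ends in a common group. This graph has maximum degree at most two. List the special threads first, and then the others along the paths and cycles of this graph. Order each thread internally by distance, within the thread, from one of its vertices. Insert each $v\in K$ directly after the first non-special thread with an end in $B(v)$, or at the very end if there is no such thread.

Let $X$ be a nonempty prefix of this order. We may assume that $X$ meets a thread if $G$ has one. Let $D^*$ be the last thread meeting $X$, if there is any. Call a thread $D$ {\it good} if it is not special, it lies entirely on one side of $X$, and every $v\in K$ for which $B(v)$ contains an end of $D$ lies on that same side. Other threads are {\it bad}. A bad thread is special, or is $D^*$, or comes after $D^*$ and is joined to a thread that does not. There are at most two threads of the last kind. So the number of bad threads is bounded.

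By Lemma~\ref{lem:levels} applied to $D^*$, there are two balls of radius $\rho$, centered in $D^*$, that meet every edge of $D^*$ leaving $X$. Let $Y$ consist of their centers and of the vertices $y_e$ for the ends $e$ of bad threads. We use the following passages, together with their reverses.
\begin{enumerate}
\item The vertices of $Z$, of $Y$, and of $\Gamma(y)$ for $y\in Y$.
\item One passage $(A,\delta,B)$ for each hub $z$, each $x\in J_z$, each $\delta\le R_2+R_3$, and each of the two sides of $X$. The set $A$ consists of the vertices $u\in U_e$ with $d(u,x)=\delta$, where $e$ ranges over the ends with hub $z$ of good threads on the chosen side. The set $B$ consists of the vertices $v\in K_z$ on the other side with $v^\circ=x$.
\end{enumerate}
The triples of the second kind are passages. Indeed, goodness gives $e\notin B(v)$, so $d(u,v)=d(u,x)=\delta$. The total number of passages is bounded.

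Let $k\ge3c\ge6R_3$, and let $P$ be a geodesic of length $L\le k$ from $u\in X$ to $v\notin X$. We show that one of the passages serves $(u,v)$.

\medskip\noindent{\bf Case 1:} {\it Some vertex of $P$ is within distance $3\rho$ of a vertex $y\in Y$.}

If $L\ge2m$, then by (G) a vertex of $\Gamma(y)$ serves $(u,v)$. Otherwise $y$ serves it, since $2m+6\rho\le k$.

\medskip\noindent{\bf Case 2:} {\it No vertex of $P$ is within distance $3\rho$ of $Y$.}

Then $P$ avoids the bases of bad threads. Let $xx'$ be an edge of $P$ leaving $X$. It does not lie inside a thread, by the choice of the two balls. It does not join $K$ to a good thread, by (E). So $x,x'\in K_z$ for some hub $z$. If $L\le4R_3$, then $z$ serves $(u,v)$.

Otherwise, follow $P$ from $x$ in a direction in which it has more than $2R_3$ edges. It reaches distance $R_3$ from $z$. When it first does so, it is in a thread. It entered this thread through the base, so the thread is good. On the way it passed a vertex $a\in U_e$, for an end $e$ of this thread with hub $z$. One of $x,x'$ lies on the side opposite to $a$. A passage of the second kind, or its reverse, contains this vertex and $a$ and has $\delta$ equal to their distance. This passage serves $(u,v)$.

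\medskip
By Lemma~\ref{lem:passage}, $\nu_{G^k}(X)$ is bounded in terms of $h,s,n$ and $k$. Proposition~\ref{prop:rao} completes the proof.
\end{proof}

\section{Graph classes defined by finitely many forbidden induced subgraphs}\label{sec:hereditary}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $\cF$ be a finite set of graphs. Then $\Free(\cF)$ is of power-unbounded clique-width if and only if at least one of the following holds.
\begin{enumerate}[(i)]
\item There is a non-blank word $u$ such that $W(u^n,n)$ is $\cF$-free for all $n$.
\item For every $s$ there is $c$ such that $\cF$-free $(n,s,c)$-arrays exist for all $n$.
\end{enumerate}
Moreover, there is an algorithm that, given $\cF$, decides whether $\Free(\cF)$ is of power-bounded clique-width.
\end{theorem}

\begin{proof}
Each of (i) and (ii) implies power-unbounded clique-width, by Propositions~\ref{prop:strips} and~\ref{prop:arrays}. If $\cF$ misses $\cS$ or $\cT$, then (ii) holds, as witnessed by $nS_s$ or $nT_{s+1}$. If the second part of $(*)$ fails, then (i) holds by Lemma~\ref{lem:periodic}. So if neither (i) nor (ii) holds, then $(*)$ holds and Theorem~\ref{thm:sufficient} applies for some $s$.

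The algorithm first checks $(*)$. If $(*)$ fails, the class is of power-unbounded clique-width. Otherwise, let $s=\theta(h,2)$, and compute $c$ from Theorem~\ref{thm:sufficient}. By that theorem and Proposition~\ref{prop:arrays}, the class is of power-unbounded clique-width exactly when $\cF$-free $(n,s,c)$-arrays exist for arbitrarily large $n$.

To decide this we use a theorem of Ramsey~\cite{Ramsey}: it is decidable whether a universal first-order sentence with equality and without function symbols has arbitrarily large finite models.

In an array, keep only the arms, the vertices $v_i$ and $v_i'$, and one geodesic for each upper bound on a distance that a mark requires. The result is still an array, since deleting vertices does not decrease distances. Each remaining vertex can be given a name $(i,j,\tau)$, where $1\le i\le j\le n$ and $\tau$ ranges over a finite set depending only on $c$.

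Encode this array by finitely many relations of arity at most four on the ordered set $\{1,\dots,n\}$. They record which names are in use, which names denote equal or adjacent vertices, and the lengths, sections, marking lanes and offsets of the arms. The axioms for the order, for the graph and for the arms are universal. So is $\cF$-freeness. A mark asserts that a named path is present and that there is no short path to the other vertex, and this is universal too. Thus a computable universal sentence has a model of size $n$ exactly when an $\cF$-free $(n,s,c)$-array exists.
\end{proof}

For the two applications we need to find three arms close together. Let $t\ge1$, and consider an $(n,t+4,c)$-array. To {\it trim} it is to delete, on the last $t+2$ floors of every arm, each $p'_\eta\ne p_\eta$. Afterwards each arm ends with a $t$-tail. The second section is intact and connects the lanes. Therefore the {\it upper part} of the arm, formed by its floors $\eta\ge2$, is connected. For the same reason, distances between second floors and vertices outside the arms are unchanged.

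\begin{lemma}\label{lem:blocks}
Partition the vertices of a trimmed $(n,t+4,c)$-array $Q$ into blocks, so that each upper part lies in one block. Suppose that, for every union $X$ of blocks, the edges leaving $X$ are covered by at most $b$ complete bipartite subgraphs between $X$ and its complement. Then the upper parts of $A_i^1,A_i^2,A_i^3$ lie in a common block for all but a number of indices $i$ that is bounded in terms of $b$ and $c$.
\end{lemma}

\begin{proof}
Put $\ell=(c+4)^b$. By Lemma~\ref{lem:passage}, $\nu_{Q^k}(X)\le\ell$ for every such $X$ and every $k\le c+2$. Put each block into $X$ independently with probability $1/2$. Then some choice of $X$ splits the three upper parts for at least half of the exceptional indices.

For each of these indices there is a mark whose marked vertex is separated by $X$ from the second vertex of the marking lane. For each of the four kinds of marks and each offset $\gamma$, Lemma~\ref{lem:count} in $Q^{\gamma+2}$ allows this at most $\ell+2^\ell$ times.
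\end{proof}

\subsection{Connected forbidden induced subgraphs}

\begin{theorem}\label{thm:connected}
Let $\cF$ be a finite set of connected graphs, each with at most $h$ vertices. Then $\Free(\cF)$ is of power-bounded clique-width if and only if $\cF$ meets both $\cS$ and $\cT$ and, for every non-blank word $u$ with $|u|\le4^h$, the strip $W(u^{h+1},h)$ contains a member of $\cF$ as an induced subgraph.
\end{theorem}

\begin{proof}
A connected subgraph of a strip with at most $h$ vertices lies in $h$ rows and $h$ consecutive columns. So whether all $W(u^n,n)$ are $\cF$-free depends only on the factors of length $h$ of $uuu\dots$, and it can be tested on $W(u^{h+1},h)$.

These factors form a closed walk in the de Bruijn digraph on the $4^h$ words of length $h$. If $u$ is non-blank, the walk contains a cycle through a non-blank word. The cycle spells a non-blank period of length at most $4^h$ with no new factors. Hence the condition on strips says precisely that (i) fails.

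If $\cF$ misses $\cS$ or $\cT$, then (ii) holds. Otherwise, $\cF$-free graphs are $\{S_h,T_h\}$-free. Trim an $(n,h+4,c)$-array, with $t=h$, and apply Lemma~\ref{lem:blocks} with its components as blocks. For large $n$ some component has three tails, so it contains $S_h$ or $T_h$ by Lemma~\ref{lem:tails}(a). Thus (ii) fails.
\end{proof}

\subsection{Two arbitrary forbidden induced subgraphs}

\begin{theorem}\label{thm:two}
Let $A$ and $B$ be graphs. The $\{A,B\}$-free graphs are of power-bounded clique-width if and only if one of $A,B$ is a linear forest or, after possibly exchanging $A$ and $B$, both of the following hold:
\begin{itemize}
\item $A$ is the disjoint union of a single $S_{1,j,k}$ and a possibly empty linear forest;
\item every component of $B$ is a path or a graph $T_{1,j',k'}$, where $j',k'$ may depend on the component.
\end{itemize}
\end{theorem}

The main step is the following lemma.

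\begin{lemma}\label{lem:noarray}
For all $t,b,c$ there is $n$ such that no $(n,t+4,c)$-array is $\{S_{1,t,t},bT_{1,t,t}\}$-free.
\end{lemma}

\begin{proof}
Suppose otherwise, and let $Q$ be such an array after trimming. By tails we mean the tails of its arms. Put $\omega=2b(2t+1)+6$.

Consider an $\omega$-sun with legs $P_1,\dots,P_\omega$ and first vertices $x_1,\dots,x_\omega$. For a vertex $v$ on $P_l$, put $I(v)=\{l\}$. For $v$ outside the sun, let $I(v)$ be the set of $l$ such that $v$ has a neighbor in $P_l-x_l$. Such a neighbor is not in the tail. So three indices in $I(v)$ would give an induced $S_t$ centered at $v$, and hence $|I(v)|\le2$.

If $l,l'\notin I(v)$ and $v$ is adjacent to $x_l$ but not to $x_{l'}$, there is an induced $S_{1,t,t}$ centered at $x_l$. So either $v$ is adjacent to $x_l$ for all $l\notin I(v)$, in which case we call $v$ {\it major}, or $v$ is anticomplete to all these legs. Major vertices have degree greater than five, so they lie in no upper part.

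For as long as possible, choose $\omega$-suns $\Sigma_1,\Sigma_2,\dots$ such that $\Sigma_j$ avoids $M_1\cup\dots\cup M_{j-1}$, where $M_i$ is the set of vertices of $Q$ major for $\Sigma_i$. There are fewer than $b$ suns. Otherwise, choose a copy of $T_{1,t,t}$ in each of $\Sigma_b,\dots,\Sigma_1$, in this order. Each vertex already chosen rules out at most two legs of the current sun, so the copies can be made pairwise anticomplete.

Let $Q_1=Q-\bigcup_jM_j$. Call a component of $Q_1$ {\it live} if it contains a tail. By Lemma~\ref{lem:tails}(b), each live component has fewer than $q$ tails, where $q$ depends only on $t$ and $b$. By Lemma~\ref{lem:tails}(a), fewer than $b$ live components have three or more tails.

\medskip\noindent{\it Claim. Let $C$ be live, let $x\in M_j$ have a neighbor in $C$, and let $y\notin N_Q[C]$. Then $x$ is adjacent to $y$ if and only if $y\in M_j$.}

\begin{proof}[Proof of claim]
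A shortest path from $x$ through $C$ to a tip starts with an induced path $xy_1\dots y_t$. In $\Sigma_j$, choose an index $l$ outside $I(x)$, $I(y)$ and all $I(y_i)$. Then $y_t\dots y_1x$ followed by $P_l$ is an induced path. The only possible neighbors of $y$ on it are $x$ and $x_l$. As $Q$ is $S_{1,t,t}$-free, $y$ is adjacent to both or to neither.
\end{proof}

By the claim, no vertex of a set $M_j$ has neighbors in two live components. So the sets $N_Q[C]$, for live $C$, are disjoint. Take them as blocks, and let the remaining vertices form one more block. If $X$ is a union of sets $N_Q[C]$, the claim shows that the edges leaving $X$ are exactly the pairs in the sets $(M_j\cap X)\times(M_j\setminus X)$. Every union of blocks is such a set $X$ or its complement.

Thus Lemma~\ref{lem:blocks} applies. But at most $bq$ indices have their three upper parts in a common block. So $n$ is bounded in terms of $t$, $b$ and $c$.
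\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
If $A$ or $B$ is a linear forest, the class is of power-bounded clique-width by \cite[Theorem~6.1]{BGMS}. So assume that neither is.

Suppose first that the class is of power-bounded clique-width. By \cite[Lemma~6.6]{BGMS}, we may assume that $A\in\cS$ has no induced $S_{2,2,2}$ and that $B\in\cT$ has no induced $T_{2,2,2}$. As $B$ contains a triangle, it remains to show that $A$ has no induced $2K_{1,3}$. For this it suffices to exhibit $\{2K_{1,3},K_3\}$-free $(n,s,s)$-arrays for all $n$ and $s$.

Take independent vertices $v_i=v_i'$, and let each arm be a path on $s$ vertices. Join the first vertex of each of $A_i^1,A_i^2,A_i^3$ to $v_1,\dots,v_i$. These three arms mark $v_i$ with offset $0$, and the graph is bipartite. Every induced claw uses one of the added edges. No two added edges are anticomplete, since the neighborhoods of the vertices $v_i$ are nested. So there is no induced $2K_{1,3}$.

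Conversely, let $A$ and $B$ be as in the statement. Choose $t$ and $b\ge2$ such that $A$ is an induced subgraph of the disjoint union of $S_{1,t,t}$ and a $t$-vertex path, and $B$ is an induced subgraph of $bT_{1,t,t}$. We show that both conditions of Theorem~\ref{thm:main} fail.

Let $u$ be non-blank and let $n$ be large. In $W(u^n,n)$, take a column $a$, far from the first and last columns, with $\kappa_a=1$ or $\lambda_{a-1}=1$. The neighborhood of $x_{2,a}$ in the first row is one vertex or two consecutive vertices. This gives an induced $S_{1,t,t}$ or $T_{1,t,t}$, and periodicity gives $b$ pairwise anticomplete copies. So the strip contains $A$ or $B$, and (i) fails.

Now consider an $\{A,B\}$-free $(n,t+4,c)$-array with $n>2t+2$. An induced $S_{1,t,t}$ would miss some arm. It would then be anticomplete to an induced $t$-vertex path in the upper part of that arm, and we would obtain $A$. So the array is $\{S_{1,t,t},bT_{1,t,t}\}$-free. By Lemma~\ref{lem:noarray}, condition (ii) fails for $s=t+4$.
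\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:main} relies on $\cF$ being finite, and a classification of all hereditary classes would contain the corresponding classification for clique-width itself. To see this, let $\mathcal C$ be hereditary. Let $\mathcal C^*$ consist of the graphs obtained from members of $\mathcal C$ by attaching at most one pendant path to each vertex and adding path components. This class is hereditary, and it is of bounded clique-width if $\mathcal C$ is. On the other hand, attach a path of length $j$ to every vertex of $G\in\mathcal C$. The far ends of these paths induce $G$ in the $(2j+1)$-th power. By Theorem~\ref{thm:exponents}, $\mathcal C^*$ is therefore of power-bounded clique-width if and only if $\mathcal C$ is of bounded clique-width.

The proof of Theorem~\ref{thm:main} also shows that, when $\pi=\min\{k\mid \Free(\cF)^k\text{ is of bounded clique-width}\}$ exists, it is at most a computable function of $h$. Our bounds come from Ramsey's theorem and are very large. In contrast, the test in Theorem~\ref{thm:connected} can be carried out on the de Bruijn digraph in exponential time.

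\begin{problem}
What is the computational complexity of deciding, for a finite set $\cF$, whether $\Free(\cF)$ is of power-bounded clique-width?
\end{problem}

Theorem~\ref{thm:exponents} produces hereditary classes, but we have not shown that they can be finitely defined.

\begin{problem}
Which sets of integers occur as $U(\Free(\cF))$ for a finite set $\cF$?
\end{problem}

\end{document}
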